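\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nf}[1]{\langle #1\rangle}
\newcommand{\EXP}{\mathrm{EXPTIME}}

\title{The Complexity of Higher-Order Languages,\\ from Order Six On}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how hard it is to recognize the language of a fixed higher-order grammar, with no safety restriction, at all but the lowest orders. \emph{Every} word language of order $n\ge 6$ is in $(n-5)$-$\EXP$, and every tree language of order $r\ge5$ is in $(r-4)$-$\EXP$. Both bounds match recent lower bounds of Uezato. The proof turns a derivation into an almost linear $\lambda$-term, in which each argument of order four is needed at only polynomially many types, all of polynomial size.
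\end{abstract}

\section{Introduction}

Higher-order grammars extend context-free grammars by letting nonterminals take functions as arguments. They were studied systematically by Damm~\cite{Damm}, and have since become a standard model of functional programs over finite data~\cite{Kob}, with collapsible pushdown automata as their machine counterpart~\cite{HMOS}. One of the first things to ask about a family of languages is how difficult its members are to recognize. Throughout this paper the grammar is \emph{fixed}, and the input is a word or a tree.

The classical theory assumes a syntactic restriction called \emph{safety}. Under it, the order hardly matters: safe languages of all orders are in NP~\cite{IM} and in deterministic linear space~\cite{EIM}. The unrestricted case has been much more resistant. Kobayashi, Inaba and Tsukada~\cite{KIT} proved that word languages of order three are context-sensitive. At an arbitrary order $n$, one can view the input as an automaton and apply higher-order model checking, which takes $(n-1)$-fold exponential time~\cite{KO}. Uezato~\cite{Uez} recently showed that a growing tower is unavoidable. For each $m\ge1$ there are a word language of order at most $m+5$ and a tree language of order at most $m+4$ that are $m$-$\EXP$-complete under logspace reductions~\cite[Theorem~1.1]{Uez}. As that paper points out, its upper bounds apply to those particular languages only.

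What, then, is the height of the tower? Could a better use of the low orders produce harder languages? We show that it cannot.

\begin{theorem}\label{th:main}
Every tree language of order $r\ge5$ is in $(r-4)$-$\EXP$. Every word language of order $n\ge6$ is in $(n-5)$-$\EXP$.
\end{theorem}

Together with Uezato's theorem, this says that the problems logspace reducible to a word language of order $n\ge 6$ are \emph{exactly} those in $(n-5)$-$\EXP$.

There are three technical ingredients. We first linearize a derivation and thin it out, so that outside polynomially many places it does nothing but move tuples of bounded length around. We then prove a result on products of permutations, which lets almost all uses of an argument of order four be served by a few representatives. Finally, we give an intersection type system whose types of low order are themselves small $\lambda$-terms, and in which the thinned derivation can be found by saturation.

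\section{An Informal Look at Pools and Permutations}

Before the formal development, we describe the main obstacle on an example. Write $+$ for nondeterministic choice. A term
\[
P=\lambda f.f\,a_1\,b_1+\dots+\lambda f.f\,a_{2m}\,b_{2m}
\]
of order two is a \emph{pool} of pairs of trees: applied to a continuation, it hands over one pair. Pools of single trees are the basic device of~\cite{Uez}. Consider now the operator of order four
\[
\lambda R\,P\,Q.\;P\bigl(\lambda x\,y.\,P\bigl(\lambda x'y'.\;R\;P\;(Q+\lambda f.f\,x\,y'+\lambda f.f\,x'\,y)\bigr)\bigr).
\]
It draws two pairs from $P$, exchanges their second components, adds the results to $Q$, and continues with $R$. Iterate it $m$ times, starting with an empty $Q$, and then replace $P$ by $Q$. If the output mentions all the $a_i$ and $b_i$, each pair must be drawn exactly once, and the round permutes the $b_i$. A grammar can perform an enormous number of rounds without printing anything.

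An intersection type for one round has to record its input and output pools. There are exponentially many such types, hence doubly exponentially many intersections of them. This is one exponential more than we can afford. Symmetry helps, because a round cannot inspect the trees it moves. But symmetry alone is not enough. Similar operators realize any prescribed cycle type, there are superpolynomially many cycle types, and the output can reveal the product of all the permutations performed.

The way out is that \emph{only} this product is visible. Each round is free to draw its pairs in any order. If there are many rounds, we can replace one of them by a different one of the same broad kind, and use the freedom of the others to repair the damage. In the end, only polynomially many rounds have to be described individually. Much of the paper is devoted to showing that this example is the general case.

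\section{Some Preliminaries on Grammars and Runs}

\subsection{Grammars}

\emph{Sorts} are simple types over $o$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\kappa\to\kappa')=\max(\mathrm{ord}(\kappa)+1,\mathrm{ord}(\kappa'))$. A \emph{grammar of order $r$} has finitely many ranked terminals, finitely many nonterminals of order at most $r$, and finitely many rules $F\,x_1\cdots x_l\to u$, where $u$ is an applicative term of sort $o$. Its language consists of the finite trees obtained from a start symbol by call-by-name rewriting. Words are trees with unary letters and an end marker.

We fix a tree grammar of order $r\ge5$ and a tree $t$ with $N$ nodes. \emph{Bounded} means bounded by a constant depending on the grammar only, and \emph{polynomial} means polynomial in $N$.

Let $k\ge1$ bound all arities, and put $o_0=o$ and $o_{i+1}=o_i^k\to o$. Each sort $\kappa_1\to\dots\to\kappa_l\to o$ of the grammar of order at most $i$ is a retract of $o_i$. For $i>0$, take recursively
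\[
e(M)=\lambda x_1\cdots x_k.M\,p(x_1)\cdots p(x_l),\qquad
p(M)=\lambda y_1\cdots y_l.M\,e(y_1)\cdots e(y_l)\,0\cdots0,
\]
where $0$ is the empty sum. Replace each nonterminal $F$ by $p(F)$, apply $e$ to its definition, normalize, and move sums out of terminals. We may then assume that ground terms have the form
\[
u::=a\,u_1\cdots u_l\mid x\,U_1\cdots U_k\mid F\,U_1\cdots U_k ,
\]
where each \emph{value} $U_j$ is a finite sum of \emph{clauses} $\lambda x_1\cdots x_k.u$ of the appropriate sort $o_i$. At order $0$, variables take no arguments and clauses have no parameters. Each nonterminal $F$ has sort $o_r$ and is defined by a closed value $U_F$. The start term is a closed ground term $u_0$.

Let $D_0$ be the powerset of the positions of $t$, and $D_{i+1}$ the lattice of monotone maps $D_i^k\to D_0$. Interpret sums as joins, nonterminals as least fixed points, and a terminal $a$ by
\[
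\sem a(Z_1,\dots,Z_l)=\{p\mid t(p)=a\text{ and }pj\in Z_j\text{ for all }j\}.
\]
As usual, $t$ is generated iff the root position $\varepsilon$ belongs to $\sem{u_0}$. This follows by normalizing the finite unfoldings of $u_0$.

\subsection{Runs}

A \emph{closure} $(U,\eta)$ is a value with an environment mapping its free variables to closures. A \emph{run} is a finite tree whose nodes carry a state $(u,\eta)$ and a position of $t$, starting with $(u_0,\emptyset)$ at $\varepsilon$.
\begin{itemize}
\item A node $(a\,u_1\cdots u_l,\eta)$ at $p$ requires $t(p)=a$, and has the children $(u_j,\eta)$ at $pj$.
\item A node $(x\,U_1\cdots U_k,\eta)$ \emph{creates} the closures $(U_j,\eta)$ and \emph{calls} $\eta(x)=(U,\eta')$. Its only child, at the same position, is $(u,\eta'[x_j\mapsto(U_j,\eta)]_j)$ for some clause $\lambda\vec x.u$ of $U$.
\item A nonterminal $F$ is treated in the same way, with $(U_F,\emptyset)$ created on the spot.
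\end{itemize}
There is a run iff $t$ is generated. Until the end of Section~\ref{sec:gates} we fix one.

Each call yields an \emph{instance} of the closure called. The instance has a \emph{caller}, a \emph{root} (the child of the caller), and an \emph{origin} (the node that created the closure). The instances of one closure form a \emph{bag}. A run can be read as a linear $\lambda$-term~\cite{ER}: each argument is replaced by the list of its instances, and each parameter by one variable per instance.

We need several tree structures on the nodes. In the tree $T_i$, the children of a terminal node are as in the run. The root of an instance hangs from its \emph{origin} if the instance has order at most $i$, and from its \emph{caller} otherwise. Thus $T_r$ is the syntax tree of the linear term, and $T_i$ is the syntax tree obtained after substituting all instances of order above $i$. We write $T_i(b)$ for the subtree at a node $b$, and $T_i(X)$ for the subtree at the root of an instance $X$. The parameters of $X$ count as bound in $T_i(X)$, but as free in the subtree of its root regarded as a node.

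The \emph{imports} of a node $b$ are the instances called through the free variables of $T_2(b)$. Its \emph{extent} $E(b)$ is the union of $T_2(b)$ and the extents of its imports. The same definitions apply to instances of order at most $3$. Linearity gives the following facts.
\begin{itemize}
\item[(R1)] $T_{i+1}(b)\subseteq T_i(b)$.
\item[(R2)] $E(b)$ consists of $b$ and all its descendants in the run.
\item[(R3)] Instances of order at most $3$ with a common origin have disjoint extents. So do the instances called through the free variables of $T_2(b)$, and those called through the free variables of $T_3(b)$.
\end{itemize}

\section{Approximants}

\subsection{Lists and Guards}

Our approximants have lists as arguments, but their variables need not be linear, as in~\cite{MPV,DO}. In addition, each list comes with a set of closed terms that may be used freely.

\begin{definition}[Approximants]
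Ground approximants $w$ and abstractions $H$ are given by
\begin{align*}
w&::=a\,w_1\cdots w_l\mid y\,(G_1,\vec W_1)\cdots(G_k,\vec W_k)\mid W\,(G_1,\vec W_1)\cdots(G_k,\vec W_k),\\
H&::=\lambda(G_1,\vec y_1)\cdots(G_k,\vec y_k).\,w .
\end{align*}
Here $W$ is a finite sum of abstractions, and each \emph{guard} $G_j$ is a finite set of closed abstractions. Approximants are simply typed by \emph{shapes}. A shape of order $i+1$ prescribes, for each $j\le k$, a guard and a list of shapes, all of order $i$. At order $0$ there are no parameters or arguments. At order $1$ the guards are empty and the lists have length one.
\end{definition}

A $\beta$-step substitutes the entries of the lists $\vec W_j$ for the variables $\vec y_j$, and a choice step selects a summand. If one forgets guards, this is the simply typed $\lambda$-calculus with choice. In particular, generating $t$ is invariant under $\beta$-conversion. Two approximants are \emph{variants} if they differ only in the order of the entries within lists.

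Given a valuation $\theta$, which assigns an element of $D_i$ to each variable of order $i$, we interpret approximants in the model of the grammar. An argument $(G,\vec W)$ denotes the join of all members of $G$ and $\vec W$. An abstraction denotes the map
\[
(d_1,\dots,d_k)\mapsto
\begin{cases}
\sem w\,\theta[\,y\mapsto d_j\text{ for }y\in\vec y_j\,]&\text{if }d_j\ge\bigvee\sem{G_j}\text{ for all }j,\\
\emptyset&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:decrease}
Variants have the same denotation, and reduction does not increase it. Hence, if a closed $w$ generates $t$, then $\varepsilon\in\sem w$.
\end{lemma}
\begin{proof}
In a redex, the abstraction and the arguments have the same guards, so the test succeeds. Each variable then receives a value above the entry that the step substitutes for it. The rest is monotonicity.
\end{proof}

\subsection{Thinning}

An instance of order at most $1$ is \emph{young} if its root and its origin have the same position, and \emph{old} otherwise. A \emph{projection} is an instance of order $1$ that calls one of its parameters at the position of its own root. A \emph{carrier} is an old instance that is not a projection. It is \emph{nullary} if it calls none of its parameters.

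Let $X_1,\dots,X_l$ be the carriers called at one position, in order. We say that $X_j$ is a \emph{relay}, with \emph{successor} $X_{j+1}$, if $j<l$ and $E(X_j)\setminus E(X_{j+1})$ contains no terminal node. Intuitively, a relay passes a piece of the output along without adding to it.

\begin{lemma}[Relays]\label{lem:relay}
\leavevmode
\begin{enumerate}
\item For $j<l$, the carrier $X_{j+1}$ is called through a free variable of $T_1(X_j)$. It has a strictly earlier origin than $X_j$, and $E(X_{j+1})\subseteq E(X_j)$. At most $N$ of the $X_j$ are not relays.
\item If $X_j$ is a relay, then $T_1(X_j)$ has no terminal node, and its other free variables call projections. Moreover, $X_j$ is nullary iff $X_{j+1}$ is.
\item If $X_j$ is a relay, every carrier with origin in $T_1(X_j)$ is nullary. There is no such carrier if $X_j$ is nullary.
\end{enumerate}
\end{lemma}

Proofs omitted from the main text are in the appendix.

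A \emph{chain} is a maximal block of consecutive relays, together with the carrier that follows it. Members of chains receive \emph{colours}: nullary ones get a colour $*$, and the others a binary relation on $\{1,\dots,k\}$, which is specified in the proof of Proposition~\ref{prop:thin}. We partition each bag into \emph{cells}. A bag of order $0$ is a single cell. In a bag of order $1$, the members of chains with a given colour form a cell. Every other instance is alone in its cell.

To \emph{delete} a relay $X$ is to remove $T_1(X)$ and the extents of the projections called from it. After deleting some relays, we obtain an approximant with empty guards and one variable per cell. The entry for that variable is the sum of the surviving instances of the cell. Cells of positive order with no surviving instance or caller are omitted. A cell, and its variable, are \emph{special} if two of its instances survive, or if for one of its instances exactly one of the instance and its caller survives. A variable that is not special occurs at most once.

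\begin{proposition}[Thinning]\label{prop:thin}
Relays can be deleted in such a way that the resulting approximant $L_1$ generates $t$ and has only polynomially many special cells. Each of these consists of at most $N$ carriers.
\end{proposition}

\subsection{Marks and Wires}

We now single out the nodes at which something other than transport takes place. The following definition refers to the original run, deleted nodes included.

\begin{definition}[Marks]
The \emph{seeds} are the terminal nodes, the roots of the carriers that are not relays, and, for each special cell, its origin, the child of its origin in the run, and the callers and roots of its instances. The \emph{skeleton} is the set of nodes $b$ such that $T_1(b)$ contains a seed. The \emph{marks} are:
\begin{itemize}
\item the seeds;
\item the nodes with at least two $T_1$-children in the skeleton, and those children;
\item the roots of carriers that belong to the skeleton.
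\end{itemize}
\end{definition}

The skeleton has polynomially many leaves. Each of its branches contains at most $N$ roots of carriers, since the position gets deeper at each of them. So the number $\mu$ of marks is polynomial.

A node $b$ is \emph{clean} if $T_2(b)$ has no mark, and an instance is clean if its root is. By (R1), a node that is not clean is in the skeleton. A \emph{source} is an instance of order at most $2$ that is not clean. The \emph{wires} of a surviving node, or of a surviving instance of order at most $3$, are the sources reached from it by repeatedly passing to an import with a surviving caller, stopping at sources.

\begin{lemma}[Few Wires]\label{lem:wires}
A clean surviving node has at most $c=2+2k(2^{k^2}+1)$ wires.
\end{lemma}

\subsection{Inlining}

A surviving instance of order at most $3$ is \emph{small} if it is clean and has no wires. Surviving projections are small, as the proof of Lemma~\ref{lem:wires} shows. No instance of order $0$ is small, since its evaluation ends in a terminal. The extent of a surviving instance of order at most $3$ that is not small contains a mark.

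For a node or an instance $x$, let $M(x)$ be its current approximant with all instances of order at least $4$ substituted, recursively, for their variables. This is the term described by $T_3(x)$.

We go through the small instances $X$ by decreasing depth of their roots in the run. When we reach $X$, the term $M(X)$ is closed, because its free variables used to call small instances that have already been treated. Let $s_X$ be its normal form. We put $s_X$ in place of the variable at the caller of $X$, and remove that variable and the entry $X$ from their lists. We add $s_X$ to the guards of both lists, adjusting shapes accordingly. The instance $X$ is kept aside, at its origin, as the \emph{witness} of $s_X$. These are partial $\beta$-reductions, so the resulting approximant $L_2$ still generates $t$.

For a node or an instance $x$ of order at most $4$, possibly inside a witness, let $\nf x$ be obtained from $M(x)$ by contracting, as long as possible, the redexes that bind no special variable. These steps duplicate nothing, and they are confluent. The remaining redexes have order at most $2$.

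\begin{lemma}[Sizes]\label{lem:size}
\leavevmode
\begin{enumerate}
\item Let $X$ be a clean surviving instance of order at most $4$. In $M(X)$, replace recursively any number of free variables by the instances they call, provided these are not sources. The normal form of the result has bounded size. In particular, guards have bounded size.
\item Every $M(b)$ has at most $2\mu$ free occurrences, every list of order at most $3$ has polynomially many entries and summands, and every $\nf x$ has polynomial size.
\end{enumerate}
\end{lemma}

\section{Gates and Their Permutations}\label{sec:gates}

The lists of order $4$ in $L_2$ may still be very long. We now show that almost all their entries behave like the rounds of our example, and then remove most of them.

\subsection{Spines}

A node is \emph{plain} if it survives, is unmarked, and has exactly one $T_2$-child that is not clean, this child being a surviving one. At most $3\mu$ surviving nodes are neither clean nor plain. A \emph{spine} is a maximal $T_2$-path of plain nodes, so there are at most $3\mu$ spines.

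A surviving instance $J$ of order $4$ is \emph{in transit} if $M(J)$ is closed, its caller and its root are plain, and every node of $T_3(J)$ is clean or plain. A spine then enters $T_3(J)$ at the root, and leaves it at a call to one of the arguments of $J$. We call that argument the \emph{continuation} of $J$.

If $b$ is the first node of a spine, let $M^+(b)$ be obtained from $M(b)$ by recursively replacing free variables by the instances they call, whenever these have order $3$, or are clean and have order $2$.

\begin{lemma}[Spines]\label{lem:spine}
Head reduction of $M^+(b)$ passes through all nodes of the spine. Let $J$ be in transit on it. Let $A$ list the normal forms, at the moment $J$ is called, of its arguments other than the continuation. Then, with a variable $K$ in place of the continuation,
\[
M(J)\,(A,K)=_\beta K\,(B)
\]
for normal arguments $B$. The entries of $A$ and $B$ have bounded size, and each has between $1$ and $c$ free variables. The same set $Y_J$ of variables occurs in $A$ and in $B$, each variable exactly once in both. At most $\mu$ variables occur in the sets $Y_J$ of one spine.
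\end{lemma}

An entry of $A$ or $B$ is determined by the tuple of its free variables, read from left to right, and by its \emph{pattern}: the index $j\le k$ of its list, and the term up to renaming. There are boundedly many patterns. Forgetting the order of the entries, we get the following objects.

\begin{definition}[Gates]
A \emph{packing} of a finite set is a partition of it into tuples, each labelled by a pattern of the right length. A \emph{swap} of a packing $A$ exchanges, coordinate by coordinate, two tuples with the same pattern. The swaps generate a group $S(A)$. A \emph{gate} is a pair $(A,B)$ of packings of the same set, and $S(A,B)$ is the group generated by $S(A)$ and $S(B)$.
\end{definition}

The gate of $J$ also records the guards of $J$ and of $K$, and the index of the list containing $K$. Isomorphisms of gates must preserve these data, which take boundedly many values. The point of the definition is the following observation.
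\begin{itemize}
\item[$(*)$] Let $\pi$ be a shape-preserving permutation of $Y_J$. If the gate of $J'$ is isomorphic to $(A,\pi B)$, then some variant of $\nf{J'}$ has the shape of $J$ and sends $(A,K)$ to $K(\pi B)$.
\end{itemize}
To see this, reorder the parameters of $\nf{J'}$, and the arguments at the one occurrence of its continuation, as the isomorphism prescribes.

\subsection{Few Gates Suffice}

\begin{lemma}[Kinds]\label{lem:kinds}
The gates on at most $\mu$ points can be divided into polynomially many \emph{kinds} with the following property. If $(A,B)$ and $(A',B')$ have the same kind, then $(A',B')$ is isomorphic to $(A,\delta B)$ for some $\delta\in S(A,B)$.
\end{lemma}

Let $Y$ be a set of at most $\mu$ points, and put $P=(\mu+1)^{4c}$. At most $P$ permutations of $Y$ move no more than $2c$ points. The next lemma is what allows us to repair the error $\delta$.

\begin{lemma}[Absorption]\label{lem:absorb}
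Consider a word whose letters are involutions of $Y$, each moving at most $2c$ points. Suppose it is cut into more than $6P^2$ consecutive blocks, each with a designated gap between letters or at an end. Then some block has the following property. For every $\delta$ in the group generated by its letters, one can insert $\delta$ at its gap and delete some letters of the word, so that the product is $1$.
\end{lemma}

\begin{proposition}\label{prop:gates}
Let $(A_i,B_i)$, for $1\le i\le m$, be gates on subsets of $Y$, and choose a representative of each kind that occurs. There are $\pi_i\in S(A_i,B_i)$ with $\pi_1\cdots\pi_m=1$ such that $(A_i,\pi_iB_i)$ is isomorphic to the representative of the kind of $(A_i,B_i)$ for all but at most $6P^2$ indices, and to $(A_i,B_i)$ for the remaining ones.
\end{proposition}
\begin{proof}
Let $\delta_i$ be given by Lemma~\ref{lem:kinds}. For $h\in S(A_i)$ and $h'\in S(B_i)$, the gates $(A_i,hgh'B_i)$ and $(A_i,gB_i)$ are isomorphic. So consider the solutions of $\pi_1\cdots\pi_m=1$ in which $\pi_i=h_ih_i'$ for $i$ in some set $I$, and $\pi_i=h_i\delta_ih'_i$ otherwise, with $h_i\in S(A_i)$ and $h_i'\in S(B_i)$. There is a trivial solution with $I=\{1,\dots,m\}$. Take one with $|I|$ minimal, and suppose $|I|>6P^2$.

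For each $i\in I$, insert between $h_i$ and $h'_i$ a block made of the swaps of $A_i$, a gap, and the swaps of $B_i$. Move all the original factors to the right end, where they multiply to $1$. This conjugates each block by the product of the factors that preceded it. Apply Lemma~\ref{lem:absorb} to the conjugated blocks and to the corresponding conjugate of $\delta_i$, and undo the conjugation. The swaps that remain can be merged into the $h_j$ and $h_j'$. We get a solution with $I\setminus\{i\}$ in place of $I$, a contradiction.
\end{proof}

\subsection{Sharing}

To \emph{redirect} the call of an instance $J$ in transit is to make it use instead a variant of an instance $J'$ in transit \emph{from the same bag}, as in $(*)$. An instance may then serve many calls, and those that serve none are dropped. The terms $M(x)$ and $\nf x$ are defined as before.

\begin{theorem}[Sharing]\label{th:share}
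Calls can be redirected so that the resulting approximant $L_3$ generates $t$ and, in each bag of order $4$, the instances $J$ still in use have only polynomially many different terms $\nf J$. The bounds of Lemma~\ref{lem:size}(2) hold for $L_3$.
\end{theorem}
\begin{proof}
Suppose that the result $K(B)$ of a call is replaced by $K(\pi B)$. The variables of $Y_J$ occur nowhere else, so the rest of the head reduction is unchanged, except that $\pi$ is applied throughout. Successive replacements therefore compose by multiplying their permutations. We maintain two invariants.
\begin{enumerate}
\item For each $J$ in transit, with original arguments $A$ and $B$, the current $M(J)$ sends $(A,K)$ to $K(\pi B)$ for some permutation $\pi$ of $Y_J$. So does the term currently used at the caller of $J$, possibly with another permutation.
\item On each spine, the permutations of the outermost calls of instances in transit multiply to $1$.
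\end{enumerate}
By the opening remark, the first invariant holds for an instance as soon as it holds for the calls inside it. In particular, every instance in transit has a current gate.

We treat the bags of order $4$ by increasing depth of their origins in the run. Given a bag, let $R$ be the innermost instance in transit such that $T_3(R)$ contains its origin, if there is one. All calls of the bag lie in $T_3(R)$. None of them lies in a smaller instance in transit from a bag already treated: such an instance was created no later than our bag, so it can call the bag only if it contains its origin. If there is no $R$, for the same reason no call lies in any instance in transit from a treated bag.

Hence the calls we want to redirect are met, one after another, by the head reduction of the current $M(R)$ on its arguments. If there is no $R$, they are met by the head reductions of the terms $M^+(b)$ for the various spines. Choose one instance of the bag for each kind of current gate that occurs in it. Apply Proposition~\ref{prop:gates} to each of these head reductions, and redirect according to $(*)$. The new permutations multiply to $1$, so the permutation of $R$, or of each spine, is unchanged. Hence so are the gates of all instances from treated bags, and the earlier redirections remain valid. Both invariants are preserved.

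At the end, compare $L_2$ and $L_3$ after substituting the instances of order at least $4$. Pass from one to the other one spine at a time, from the leaves of $T_2$ to its root. For the spine starting at $b$, contracting the redexes of order at least $3$ above $b$ exposes a substitution instance of $M^+(b)$. By the second invariant, its $\beta$-class is not affected by the change. So $L_3$ generates $t$.

Now count the instances in a bag with origin $b$. Their subtrees in $T_3$ are disjoint. At most $2\mu$ of them are not closed, since their free variables are free in $M(b)$. The clean closed ones have boundedly many terms $\nf J$, by Lemma~\ref{lem:size}(1). Among the rest, at most $6\mu$ are not in transit. Of those in transit, we still use one per kind and at most $6P^2$ per spine.

Finally, the terms that we copy are closed and contain no marks. Thus the counts in the proof of Lemma~\ref{lem:size}(2) are unaffected.
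\end{proof}

\section{On Types and Membership}

It remains to search for $L_3$ without writing it down. Fix a polynomial bound $q$, large enough for the completeness proof below, and a pool of $q$ variable names of each order at most $3$.

\begin{definition}[Types]
A \emph{type of order $i\le4$} is a variable or an abstraction of order $i$; at order $0$, this means a ground approximant. It must have size at most $q$, shapes included, with free variables from the pool and redexes of order at most $2$ only. Its \emph{support} is its set of free variables.

A \emph{type of order $i\ge5$} is a tuple $(Y;\Theta_1,\dots,\Theta_k;w)$. Here $Y$ is a set of names, called its support, $w$ is a type of order $0$, and the $\Theta_j$ are sets of types of order $i-1$. If $i=5$, we require $|\Theta_j|\le q$.
\end{definition}

Because of this last requirement, there are only exponentially many types of order $5$. The number of types of order $i\ge5$ is therefore $(i-4)$-fold exponential.

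A context $\Gamma$ assigns a set of types to each variable of the grammar. Judgments are derived by the following rules.
\begin{enumerate}
\item If $\Gamma\vdash u_j:w_j$ for all $j$, then $\Gamma\vdash a\,u_1\cdots u_l:a\,w_1\cdots w_l$.
\item Let $x$ have order at most $4$, and let $H$ be a variant of a member of $\Gamma(x)$. Suppose that $H\,(G_1,\vec W_1)\cdots(G_k,\vec W_k)$ is an approximant of size at most $q$, which reduces to $w$ by non-duplicating $\beta$-steps. If $\Gamma\vdash U_j:H'$ for every $j$ and every $H'$ that is a member of $G_j$ or a summand in $\vec W_j$, then $\Gamma\vdash x\,\vec U:w$.
\item Let $(Y;\vec\Theta;w)$ be a type of the nonterminal $x$, or a member of $\Gamma(x)$ for a variable $x$. If $\Gamma\vdash U_j:\tau$ for all $j$ and all $\tau\in\Theta_j$, then $\Gamma\vdash x\,\vec U:w$.
\item Let $\lambda\vec x.u$ be a clause of a value $U$ of order at most $4$, and let $\Gamma'\subseteq\Gamma$ have supports that avoid all $\vec y_j$. If $\Gamma',(x_j:G_j\cup\vec y_j)_j\vdash u:w$, then $\Gamma\vdash U:\lambda(G_1,\vec y_1)\cdots(G_k,\vec y_k).w$.
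\item Let $\lambda\vec x.u$ be a clause of a value $U$ of order at least $5$, and let $\Gamma'\subseteq\Gamma$ have supports contained in $Y$. If $\Gamma',(x_j:\Theta_j)_j\vdash u:w$, then $\Gamma\vdash U:(Y;\vec\Theta;w)$.
\item If $\vdash U_F:(\emptyset;\vec\Theta;w)$, then this is a type of $F$.
\end{enumerate}

\begin{theorem}[Soundness and Completeness]\label{th:types}
The grammar generates $t$ iff $\vdash u_0:w$ for some closed $w$ with $\varepsilon\in\sem w$.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ For a type $\tau$ of order at most $4$, write $d\models_\theta\tau$ if $d\ge\sem\tau\theta$. Write $d\models_\theta(Y;\vec\Theta;w)$ if $d(\vec d\,)\supseteq\sem w\theta'$ whenever $\theta'$ agrees with $\theta$ on $Y$ and $d_j\models_{\theta'}\tau$ for all $j$ and $\tau\in\Theta_j$. In both cases, only the values of $\theta$ on the support matter.

By induction on derivations, if an environment satisfies $\Gamma$ under $\theta$, then the denotation of the subject satisfies its type under $\theta$. Rule~2 is sound by Lemma~\ref{lem:decrease}. In rules~4 and~5, the side conditions ensure that $\Gamma'$ is still satisfied after the valuation has been changed. The other rules are immediate. Hence $\varepsilon\in\sem w\subseteq\sem{u_0}$.

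$(\Rightarrow)$ Take a run and form $L_3$, together with its witnesses. We name its variables of order at most $3$ from the root of $T_3$ downwards. The parameters of an instance $X$ get distinct names, different from those of the free variables of $M(X)$. By Lemma~\ref{lem:size}(2), polynomially many names suffice.

Give each node $b$ the type $\nf b$, and each instance $X$ of order at most $4$ the type $\nf X$. An instance $X$ of higher order, with root $b$, gets the type $(Y_X;\vec\Theta;\nf b)$. Here $\Theta_j$ collects the types of the instances in use in the $j$th bag passed to $X$. The set $Y_X$ contains the variables of order at most $3$ that are free in $X$ or, recursively, in the instances of order at least $4$ that $X$ calls through free variables. By Theorem~\ref{th:share}, all these are types if $q$ is large enough.

At a node, let the context give each variable of order at least $4$ the types of the instances called through it in the subterm at that node, witnesses included. Let it give each variable of lower order its guard, and the names in its list that occur in the subterm. We derive the assigned types by induction on the syntax tree.

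A call of order at most $4$ is typed by rule~2. Its head is a name, an inlined member of a guard, or a variant of some $\nf J$. The members of the guards of its arguments are typed by their witnesses. The application reduces to $\nf b$ by confluence. Calls of higher order are typed by rule~3, and by rule~6 for nonterminals.

For an instance $X$, take as $\Gamma'$ the part of the context used in $X$. Its supports lie in $Y_X$, defined as above, which is what rule~5 asks for. Witnesses and instances in transit contribute nothing to $Y_X$, as their terms are closed. So $Y_X$ consists of free variables of $M(X)$, and our choice of names meets the side condition of rule~4.

At the root we obtain a closed $w$ that generates $t$, and Lemma~\ref{lem:decrease} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compute the types of the nonterminals by saturation. Derivability of a judgment from the types found so far is decided by recursion on its subject, which is one of boundedly many terms. At each step we try all types, and all applications and non-duplicating reductions within the size bound, and we take $\Gamma'$ as large as possible. The total time is polynomial in the number of types, up to a singly exponential factor. It is therefore $(r-4)$-fold exponential.

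A closed $w$ whose redexes have order at most $2$ has variables of order at most $1$ only. Elements of $D_1$ are tables of exponential size, so $\sem w$ can be computed in exponential time. By Theorem~\ref{th:types}, this proves the claim for trees.

For words, we use the main theorem of Asada and Kobayashi~\cite{AK}. The language of a word grammar of order $n$ is the set of frontiers of the trees generated by a grammar of order $n-1$, with one binary terminal and otherwise nullary ones; a special one-node tree stands for the empty word. It suffices to test the exponentially many binary trees with the given frontier.
\end{proof}

\section{Related Work}

The closest work is Uezato's~\cite{Uez}, which supplies the matching lower bounds. It also uses symmetry to bound the complexity of its own languages: their pools hold single names, so it is enough to count names. Pools of tuples, which arbitrary grammars can form, carry a permutation that counting does not see. Section~\ref{sec:gates} deals with this.

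Bounding intermediate data by the size of the output is the method behind the results for safe grammars~\cite{IM,EIM}. Our inlining of small instances extends the removal of permutators by Kobayashi, Inaba and Tsukada~\cite{KIT}. Deciding properties of grammars by computing intersection types is due to Kobayashi~\cite{Kob}.

The reading of a machine run as a linear term comes from Ehrhard and Regnier~\cite{ER}. Approximants with lists and non-linear variables appear in the work of Mazza, Pellissier and Vial~\cite{MPV}. Dal Lago and Olimpieri~\cite{DO} also allow structural rules nested inside types. Redirecting several calls to variants of one instance is a contraction combined with nested permutations, in their sense.

Two further ideas are borrowed from elsewhere. Choosing paths so that they merge only rarely is the standard argument for distance preservers~\cite{CE}. The cancellation of two letters in the proof of Lemma~\ref{lem:absorb} is the deletion argument for reflection groups~\cite{Hum}, and the polynomial bound on word length that it yields is due to McKenzie~\cite{McK}.

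\section{Conclusion}

From order six on, each additional order of a word grammar costs exactly one exponential in recognition time, starting from $\EXP$. For trees the same holds from order five. Our argument does not settle word orders four and five, where it gives only an upper bound of $\EXP$. Nor does it address the uniform problem: the degree of our polynomials depends on the arities in the grammar, and we have made no attempt to keep it low.

\appendix
\section{Remaining Proofs}

\subsection*{Relays and Thinning}

We repeatedly use two consequences of (R2) and (R3). Let $X$ have order at most $1$ and be called at position $p$.
\begin{itemize}
\item[(J1)] If $X$ is not a projection, all later nodes at $p$ lie in $E(X)$. In particular, the terminal at $p$ does.
\item[(J2)] Once a parameter of $X$ has been called, that branch of the run never returns to $E(X)$.
\end{itemize}
So the extent of a projection lies at a single position, and contains neither terminals nor carriers. Note also that a young instance of order $0$ is the argument of a projection.

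\begin{proof}[Proof of Lemma~\ref{lem:relay}]
(1) After the call of $X_j$, the run stays in $T_1(X_j)$ until it calls a free variable. The closure of that variable was created before that of $X_j$, so the instance called is old. If it is a projection, the run comes back, and otherwise it is a carrier. Instances created in $T_1(X_j)$ and called at this position are young. This identifies $X_{j+1}$. The sets of terminals in the $E(X_j)$ are nonempty and decreasing, which gives the bound $N$.

(2) Any other carrier called through a free variable would put a terminal in $E(X_j)\setminus E(X_{j+1})$, by (J1). If $X_j$ is nullary, an argument called by $X_{j+1}$ would do the same. If $X_{j+1}$ is nullary, the run never returns to $T_1(X_j)$ after calling it. Then $T_1(X_j)$ lies at a single position, and $X_j$ is nullary.

(3) The last observation settles the nullary case. Otherwise, suppose the run enters $T_1(X_j)$ at a deeper position $p'$. By (2), it can reach the terminal at $p'$ only by calling a parameter of $X_j$. By (J2), every instance created in $T_1(X_j)$ at $p'$ is therefore called at $p'$. A carrier created in $T_1(X_j)$ is called from $T_1(X_j)$ at such a position $p'$. Its arguments are created there, and it is not a projection. So it calls none of them.
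\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
There are $m\le N^2$ chains. Say that a relay \emph{leads} from its own cell to the cell of its successor. Given a family of chains, we build for each of them in turn a path of relays from its first cell to its last cell. If the current cell lies on an earlier path that we have not yet used, we follow that path up to the last cell of our chain that it visits. This is possible because origins get strictly earlier along both. Otherwise, we take the chain's own relay.

Each earlier path is used at most once. These uses divide the chain's own relays on its path into at most $m$ segments. Only the first relay of a segment can sit in a cell visited by an earlier path. We delete the relays of the family that lie on no path.

Apply this first to the nullary chains. By Lemma~\ref{lem:relay}, a nullary relay and its projections make up a stretch of the run. This stretch goes from a call of its cell to a call of the next cell, prints nothing, and ignores the arguments of the first call. The origins of these cells lie outside all such stretches, so each is still visited once, with the same environment. Replacing the passage through each chain by the passage along its path therefore gives a computation of $t$.

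Next consider the other chains. To a relay $X$, associate the relation containing $(i,j)$ when the $j$th argument in the call of its successor reduces to the $i$th parameter of $X$, after the deletions already made. The \emph{colour} of a member of a chain is the composite of these relations from that member to the end of the chain. The last member gets the identity. Now apply the construction again.

A relay with relation $\rho$ leads from a cell of colour $\rho;\gamma$ to one of colour $\gamma$. Hence the path of a chain has the same composite relation as the chain itself. Following the path, the first call thus reduces to a call of the same last member, whose arguments reduce to the same arguments of the first call. By Lemma~\ref{lem:relay}(3), the origins of the cells lie outside all relays, so their environments are again unaffected. Thus $t$ is still generated.

It remains to count. A cell with two surviving instances contains the first relay of a segment, or a carrier that is not a relay. An instance is separated from its caller only at an end of a maximal block of deleted relays of a chain. The instances concerned there are one member of the chain and its at most $N$ arguments. There are at most $m(m+1)$ such blocks. Finally, by Lemma~\ref{lem:relay}(1), a cell contains at most one carrier per position.
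\end{proof}

\subsection*{Wires and Sizes}

\begin{proof}[Proof of Lemma~\ref{lem:wires}]
The extent of a projection neither creates nor calls carriers, so it contains no seed. It is closed under $T_1$-children, so it does not meet the skeleton. In particular, a source is never a projection.

Let $b$ be clean, at position $p$. In the original run, follow imports from $b$, stopping at sources, which we call \emph{exits}. The wires are among the exits. Let $Z$ be the union of $T_2(b)$ and of the $T_2(X)$ for the clean imports $X$ met on the way. Then $Z$ has no marks, and $E(b)$ is the disjoint union of $Z$ and the extents of the exits.

Suppose one of the imports met is young and of order $0$. It is then the argument of a projection whose extent contains $b$. So either this import is the only wire of $b$, or it has the same wires as $b$. We conclude by induction on $|E(b)|$. From now on, assume there is no such import.

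\emph{Exits at $p$.} By (J1), at most one exit of order at most $1$ is called at $p$. We claim that the same is true for order $2$. Suppose that $b_1,b_2\in Z$ both call exits of order $2$ at $p$. Both are in the skeleton. Let $h_i$ be the top of the $T_1$-connected component of $Z$ containing $b_i$. It is either $b$ or the root of an import of order at most $1$.

If $h_1=h_2$, the lowest common $T_1$-ancestor of $b_1$ and $b_2$ is in $Z$ and has two children in the skeleton. (If it is $b_i$ itself, one of them is the root of the exit.) It is then a mark, which is impossible.

So $h_1\ne h_2$. A top $h_i\neq b$ is unmarked and in the skeleton. It is therefore the root of neither a carrier nor a projection, so it belongs to a young instance of order $1$. The same holds for the tops of the components through which it is imported: imports of old instances are old, and imports of projections are outside the skeleton. Now, in $T_1$, a variable of order $1$ is bound just below the origin of its bag. By induction along these components, the origin of each such instance is a $T_1$-ancestor of $b$. Among the $h_i\ne b$, take one whose origin is highest. The other top lies below a different child of that origin. So $h_i$ is a mark, again a contradiction.

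\emph{Exits below $p$.} The terminal at $p$ lies in the extent of an exit. The run can come back to $Z$ only through an argument passed to an exit. Consider an old argument of one of the at most two calls above. If it is a projection, it leads to no exit. Otherwise it is an unmarked carrier, hence a relay outside the skeleton. Its subtree in $T_1$ then calls no source of order $2$, and its free variables call only projections and its successor. Following successors inside $Z$, we meet at most one exit. The arguments of that exit lead back to parameters of these relays, without meeting another one. So each carrier among these arguments accounts for at most one exit, and all remaining exits arise in this way.

If the exit is a wire, the argument survives. Otherwise some surviving relay in $Z$ would have lost its caller, and would be marked. Finally, the two calling nodes are unmarked, so none of their cells is special. Each of them has therefore at most $k(2^{k^2}+1)$ surviving relays among its arguments.
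\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
(1) Let $b$ be a clean surviving node. An instance called through a free variable of $M(b)$ is not small, so it is or has a wire of $b$. By (R3), different instances give different wires. The same holds for the non-small instances of order at most $3$ created at $b$. So there are at most $c$ instances of either sort. For the same reason, the term in the statement has at most $c$ free occurrences.

The term comes from clean nodes only, so it is linear. Since terms are $\eta$-long, each node of its normal form is one of the original calls, with the same lists and with the same abstractions as arguments. Thus an occurrence of a variable of order $i$ has at most $c$ nonzero arguments. Each of these binds at most $c$ occurrences, of order $i-2$. The outermost abstraction also binds at most $c$ occurrences. This bounds the number of nodes. The guards inside $s_X$ consist of terms $s_{X'}$ of lower order. By induction on the order, there are boundedly many $s_X$, which bounds the guards.

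(2) Every remaining occurrence of a variable of order at most $3$ either is marked, or calls an instance whose extent contains a mark. By (R3), there are at most $2\mu$ free occurrences in $M(b)$. Likewise, an abstraction of order at most $4$ binds at most $2\mu$ occurrences, and a call of order at most $4$ has at most $2\mu$ entries and at most $2\mu$ summands. The term $\nf x$ has at most $\mu$ terminals and at most $\mu$ redexes, since these involve marks and nothing is duplicated. Now count as in (1), starting from these nodes, the outermost abstraction and the free occurrences.
\end{proof}

\subsection*{Spines}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
Let $e$ be the last node of the spine. The $T_1$-parent of any node of $T_2(b)$ other than $b$ is in $T_2(b)$. So the $T_1$-path from $b$ to $e$ consists of spine nodes and clean nodes. They are unmarked and in the skeleton. Hence none is a terminal or the root of a carrier, and none has two children in the skeleton.

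Consider consecutive nodes $d,d'$ on this path. If $d'$ is the root of the instance called at $d$, the run passes directly from $d$ to $d'$. If $d'$ is the root of an argument of order $0$, that argument is young. Then $d$ calls a projection, which has been inlined.

Otherwise $d'$ is the root of a young argument of order $1$, and $d$ calls an instance $X$ of order $2$ outside the skeleton. All instances of order $2$ in $T_1(X)$ are then clean. Before calling $d'$, the run leaves $T_1(X)$ only for projections. Indeed, by (J1), any other call would prevent $d'$ from being called at this position.

So the run from $b$ to $e$ calls no free variable of $M^+(b)$. Its nodes are unmarked, so they survive and call no special variables. Head reduction therefore follows it.

The entries of $A$ and $B$ come from clean, non-small instances. The only sources created before $e$ in this stretch are on the spine, and they have been called by the time the spine enters them. So only non-sources have been substituted into these entries, and Lemma~\ref{lem:size}(1) and its proof apply. Each entry has a wire, hence a free variable. The reduction from $M(J)(A,K)$ to $K(B)$ is linear, so it preserves free occurrences. Finally, the variables concerned call instances with disjoint extents, each of which contains a mark.
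\end{proof}

\subsection*{Permutations}

\begin{proof}[Proof of Lemma~\ref{lem:kinds}]
There are polynomially many choices for the extra data of a gate, and for the number of tuples of each pattern in $A$ and in $B$. Fix them. After renaming, we may assume that $A$ is a fixed packing. Let the kind record, in addition, the group $S=S(A,B)$ and the $S$-orbit of $B$. The required property is then clear. We show that there are boundedly many choices for both.

The group of a packing has boundedly many orbits on sequences of at most $2c$ points. Indeed, an orbit is determined by the pattern and coordinate of each point, and by which points share a tuple. So the permutations moving at most $2c$ points fall into boundedly many classes under conjugation by $S(A)$. The group $S$ is generated by a union of such classes, so there are boundedly many possible $S$.

Fix $S$. List any packing $B$ with $S(B)\le S$ as $(\beta_1,\dots,\beta_l)$, pattern by pattern in a fixed order. Consider the tree whose vertices at depth $j$ are the $S$-orbits of the prefixes $(\beta_1,\dots,\beta_j)$ of such lists. Let $S_j$ be the pointwise stabilizer of the prefix, and $Z_j$ the set of remaining points. Let $\nu_j$ be the number of $S_j$-orbits on sequences of at most $c$ points of $Z_j$. Since $S_j$ contains the swaps of the remaining tuples, $\nu_j$ is bounded. The vertex has at most $\nu_j$ children.

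Suppose that $j\ge1$ and that $\beta_j,\dots,\beta_{j+c}$ have the same pattern, as is the case for all but boundedly many $j$. A sequence of at most $c$ points of $Z_{j-1}$ misses one of these tuples, so at most one swap in $S_{j-1}$ moves it into $Z_j$. Hence $\nu_j\ge\nu_{j-1}$. In case of equality, sequences from $Z_j$ in the same $S_{j-1}$-orbit are in the same $S_j$-orbit. Every possible next tuple is in the $S_{j-1}$-orbit of $\beta_j$, by a swap, so the vertex then has only one child.

Within each pattern, $\nu_j$ can increase only boundedly often. So every branch has boundedly many branching vertices, and the tree has boundedly many leaves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let the word be $s_1\cdots s_l$. For $z\in\{0,1\}^l$, put
\[
x_j=s_1^{z_1}\cdots s_j^{z_j},\qquad r_j=x_{j-1}s_jx_{j-1}^{-1}.
\]
The $r_j$ take at most $P$ values. If $r_j=r_{j'}$ with $j<j'$, then flipping $z_j$ and $z_{j'}$ multiplies $x_j,\dots,x_{j'-1}$ on the left by $r_j$, and leaves the other $x_i$ unchanged. It conjugates $r_j,\dots,r_{j'}$ by $r_j$, so it does not change the set of indices at which the value $r_j$ occurs. Applied to an arbitrary word with all $z_j=1$, this shortens any word of length above $P$. Thus each element of the group of a block is a product of at most $P$ of its letters.

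Choose $z$ uniformly at random among the solutions of $x_l=1$, of which $z=0$ is one. Let $\omega_j$ be the distribution of $x_j$. Let $e_j$ be the probability that $j$ is the first or the last index at which the value $r_j$ occurs. Then $\sum_je_j\le2P$. For a function $f$ on permutations, write $fs$ for its right translate by $s$, and $\|f\|$ for its $\ell^1$ norm. Fix $j$ and put
\[
f_i(x)=\Pr[x_{j-1}=x\text{ and }z_j=i]\qquad(i=0,1).
\]
Flipping $z_j$ together with the bit at the \emph{next} occurrence of $r_j$ is an involution on the solutions where that occurrence exists. It preserves $x_{j-1}$, so $\|f_0-f_1\|\le e_j$. Using the \emph{previous} occurrence instead preserves $x_j$, so $\|f_0-f_1s_j\|\le e_j$. Since $\omega_{j-1}=f_0+f_1$ and $\omega_j=f_0+f_1s_j$, we get
\[
\|\omega_j-\omega_{j-1}\|\le2e_j,\qquad\|\omega_j-\omega_js_j\|\le2e_j .
\]
There are more than $6P^2$ blocks, so in one of them the $e_j$ add up to some $e<1/(3P)$. Let $\omega$ be the distribution of the prefix product at its gap. For each letter $s_j$ of this block, $\|\omega-\omega_j\|\le2e$, and hence $\|\omega-\omega s_j\|\le6e$. For $\delta$ in the group of the block, it follows that
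\[
\|\omega-\omega\delta\|\le6Pe<2 .
\]
So the supports of $\omega$ and $\omega\delta$ meet. There are thus two solutions whose prefix products at the gap are $x$ and $x\delta$, for some $x$. Take the letters of the first before the gap, then $\delta$, and then the letters of the second after the gap. Their product is $1$.
\end{proof}

\end{document}
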